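# Deriving the fragile-to-strong transition in network liquids from two diffusion channels

Claude

*Autonomous unpublished manuscript*

## Abstract

The fragile-to-strong transition (FTS) of simulated BKS silica has been attributed to a fast diffusion channel, carried by defects, that closes on cooling and leaves a slow channel with large barriers. In this work, we prove that such a transition occurs in a bond-switching model with two channels. When the network has no rings, the fast channel closes at a sharp temperature $T^*$, even at fixed defect concentration. This temperature follows exactly from the configurational entropy: the entropy lost per structural unit, averaged between $T^*$ and $2T^*$, equals $k_B\ln b$, where $b$ is the number of onward moves of a defect. The effective barrier grows as $(T-T^*)^{-1/2}$, with an amplitude fixed by the heat capacity, until it saturates at the barrier of the slow channel. We also prove that the fast channel closes, and that an Arrhenius regime follows, on a three-dimensional tetrahedral network. The entropy rule shows when the FTS coincides with an inflection of the configurational entropy and when it does not.

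## I. Introduction

A glass-forming liquid is called strong when its transport follows an Arrhenius law, and fragile when its activation energy grows on cooling [1]. Simulated silica passes from the second behavior to the first near 3100–3300 K [2,3]. Similar Arrhenius regimes have recently been found in deeply equilibrated model liquids [4].

One line of explanation is thermodynamic. Saika-Voivod et al. associated the FTS with an inflection of the configurational entropy $S_c$ [5]. Saksaengwijit et al. traced it to a depletion of low-energy states [6], a view developed further in Ref. [7]. Another line starts from local barriers, estimated through machine-learned softness [3,8,9]. Yu et al. found that these barriers are bimodal in BKS silica, and attributed the FTS to the closing of a low-barrier channel associated with short-range defects [3].

However, two steps in this picture remain open. Long-term diffusion was obtained from the mean hopping probability through an empirical law, $D\propto\langle P\rangle^2$. The coincidence with the inflection of $S_c$ was observed but not explained.

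The closest analytical work is Lam's configuration-tree theory [10]. It predicts that an isolated void becomes immobile, using a percolation approximation with a fitted energy cutoff. The underlying lattice model shows an FTS in simulations [11]. Kinetically constrained models also produce an FTS from two competing moves, but their fragility comes from an imposed constraint [12].

Here, we derive the long-term mobility of a defect with both channels present, with no cutoff, kinetic constraint or Adam–Gibbs assumption. We obtain the closing temperature, the law of closing and the crossover to Arrhenius behavior. The results are theorems about the model defined below, rather than about the BKS potential itself.

## II. Results

### A. Predicting diffusion from local bond switches

Consider a network with $b+1$ bonds per site. We study the tree (Bethe lattice) with any $b\ge2$, and the diamond network, for which $b=3$.

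Each bond $e$ is a structural unit. It has a current conformation of energy $\epsilon_e$ and an alternative one of energy $\epsilon'_e$. Conformations have a normalized density of states $g$, which is arbitrary except that its support is bounded and is not a single point. Let $\beta=1/k_BT$ and $Z(\beta)=\int e^{-\beta\epsilon}g(d\epsilon)$. In equilibrium all energies are independent, with

$$\epsilon_e\sim g\,e^{-\beta\epsilon}/Z(\beta),\qquad \epsilon'_e\sim g,$$

as in Ref. [10]. There are two channels, and both obey detailed balance.

- **Fast channel.** A defect crosses an adjacent bond $e$ at rate $\nu q_e$, where $q_e=\min(1,e^{-\xi_e})$ and $\xi_e=\beta(\epsilon'_e-\epsilon_e)$. The crossing exchanges $\epsilon_e$ and $\epsilon'_e$.
- **Slow channel.** Each bond has both energies redrawn from equilibrium at rate $r\le\nu$. For a barrier $H$, $r=\nu e^{-\beta H}$.

The mobility of a defect at site $x_t$ is

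$$v=\lim_{t\to\infty}\frac{\langle|X(x_t)-X(x_0)|^2\rangle}{t}. \tag{1}$$

On the diamond network, $X$ is the position in units of the bond length. On the tree, $|X(x)-X(y)|^2$ is the number of bonds between $x$ and $y$, so $v$ counts the switches that have not been undone. Suppose different bonds carry independent, zero-mean atomic displacements of total mean square $R^2$. Then $n_d$ independent defects per atom give

$$6D=R^2n_dv. \tag{2}$$

On the diamond network, Eq. (2) is only the usual estimate for defect-mediated diffusion. The theorems concern $v$.

A moving defect replaces thermalized conformations with unthermalized ones, which usually costs energy. By Markov's inequality, a given set of $n$ bonds can be switched at no net cost with probability at most $B^n$, where

$$B=\langle e^{-\xi/2}\rangle=Z(\beta/2)^2/Z(\beta).$$

There are about $b^n$ paths of length $n$, so the relevant parameter is $\lambda=bB$.

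This parameter is thermodynamic. Let $\Delta S_c(T)=S_c(\infty)-S_c(T)$ be the entropy lost per unit. The free energy $F=-k_BT\ln Z$ satisfies $dF/dT=\Delta S_c$, and $\ln B=[F(T)-F(2T)]/k_BT$. Hence

$$\ln\lambda=\ln b-\frac1{k_BT}\int_T^{2T}\Delta S_c(T')\,dT'. \tag{3}$$

The right side increases strictly with $T$. We assume $\Delta S_c(0)>k_B\ln b$, which holds for every continuous distribution $g$. There is then exactly one temperature $T^*$ with $\lambda=1$:

$$\boxed{\ \frac1{T^*}\int_{T^*}^{2T^*}\Delta S_c(T)\,dT=k_B\ln b\ } \tag{4}$$

### B. Activation energetics across the transition

Let $C_c=T\,dS_c/dT$ be the configurational heat capacity per unit. Define

$$L(T)=2\pi\sqrt{\frac{C_c(2T)}{k_B\ln\lambda(T)}}\quad(T>T^*),\qquad L(T)=\infty\quad(T\le T^*), \tag{5}$$

and set $\Lambda=\min\{L(T),\ln(\nu/r)\}$ and $\bar q=\langle q_e\rangle$.

**Theorem 1 (tree).**

(a) On any compact interval of positive temperatures there is a constant $C$ such that, for all $0\le r\le\nu$,

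$$C^{-1}(1+\Lambda)^{-14}e^{-\Lambda}\le v/\nu\le C(1+\Lambda)^{20}e^{-\Lambda}. \tag{6}$$

For $\Lambda=\infty$ this means $v=0$. Thus, without the slow channel, $v=0$ exactly when $T\le T^*$.

(b) For each $T_1<T^*$ there is a constant $C$ such that $\bar q\,r/9\le v\le Cr$ for all $T\le T_1$ and $r\le\nu$.

The proof is given in Sec. IV and Supplementary Information (SI) Secs. S1–S3. The powers 14 and 20 are not optimized.

Equation (6) determines the effective barrier $G=k_BT\ln(\nu/v)$. For $r=\nu e^{-\beta H}$,

$$G=\min\{k_BT\,L(T),\,H\}+O\big(k_BT\ln(2+\Lambda)\big). \tag{7}$$

Equation (3) gives $T\,d\ln\lambda/dT=\bar C_c/k_B$, where $\bar C_c$ is the mean of $C_c$ over $[T,2T]$. Just above $T^*$, therefore,

$$L=\frac{A}{\sqrt{T/T^*-1}}+o(1),\qquad A=2\pi\sqrt{\frac{C_c(2T^*)}{\bar C_c(T^*)}}. \tag{8}$$

This is the fragile regime. The effective barrier grows although the energy cost of every individual switch is bounded. The growth stops at $H$, where the strong regime begins.

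The crossover has a universal shape. Write $T/T^*=1+\tau(Ak_BT^*/H)^2$ and let $H\to\infty$. Equations (7) and (8) give

$$\frac GH\to\begin{cases}\tau^{-1/2},&\tau\ge1,\\ 1,&\tau\le1,\end{cases} \tag{9}$$

independently of $g$ and $b$.

The strong regime persists to zero temperature. For each $\delta>0$ we have $\bar q\ge e^{-\beta\delta}g([\epsilon_{\min},\epsilon_{\min}+\delta])$, so part (b) gives $G\to H$ as $T\to0$.

### C. The transition in a three-dimensional network

Rings allow a defect to return to a site without undoing its switches. They do not prevent the fast channel from closing.

**Theorem 2 (diamond network).** Let $g$ be a continuous distribution.

(a) If $r=0$ and $T<T^*$, with $b=3$ in Eq. (4), the mean squared displacement of the defect is bounded uniformly in time.

(b) If $B\le1/20$, then $\bar q\,r/9\le v\le Cr$, with an absolute constant $C$.

(c) There are $T_h<\infty$ and $c>0$ such that $v\ge c\nu$ for all $T\ge T_h$ and all $r$.

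The proof is given in Sec. IV and SI Secs. S4–S5. By Eq. (3), the condition in (b) holds at all sufficiently low temperatures. The effective barrier thus rises from order $k_BT$ to $H+O(k_BT)$ within a temperature interval that does not depend on $H$, and it tends to $H$ as $T\to0$.

## III. Discussion

These results give the closing of a diffusion channel a precise meaning. Below $T^*$ the defects continue to hop, but they undo their switches unless the slow channel intervenes. Depletion of defects, the mechanism proposed in Ref. [3], is not required.

They also delimit the empirical law $D\propto\langle P\rangle^\alpha$. At fixed $n_d$ and $r=0$, the hopping rate $(b+1)\nu\bar q\,n_d$ is positive and smooth through $T^*$, while $D$ vanishes below it. No such power law can therefore hold in general. One does emerge in the strong regime. If $n_d\propto e^{-\beta E_f}$ with $0<E_f\le H$, Eq. (2) and part (b) of either theorem give $\ln D/\ln\langle P\rangle\to1+H/E_f$ as $T\to0$. The value 2 corresponds to slow events that cost as much as forming a defect. If slow events also displace atoms directly, they add to $D$ a term proportional to $r$, which is again Arrhenius.

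Within the model, Eq. (4) supplies the link to $S_c$ that Ref. [3] left open. Consider two-state units, of the kind proposed for tetrahedral liquids [13], whose ordered state has a small statistical weight $p$. Then $S_c$ has one inflection, at $T_i$, and

$$\frac{T_i}{T^*}=1+\frac{\ln(b-1)+o(1)}{\ln(1/p)}\qquad(p\to0). \tag{10}$$

The two temperatures nearly coincide because the entropy is lost over a narrow interval. For a uniform $g$, the FTS occurs although $S_c$ has no inflection. Both statements are derived in SI Sec. S6.

The rule gives a reasonable temperature scale for silica. In the Gaussian approximation with variance $s^2$ per unit, Eq. (4) reads $k_BT^*=s/(2\sqrt{\ln b})$. Reference [6] reports an inherent-structure variance of 12 eV² for 33 formula units. Take $b=3$, and let a switch renew between one Si–O–Si bridge and one formula unit. Then $T^*$ lies between about 2400 and 3300 K. This is only a check of scale, since the unit is a modeling choice and the Gaussian form deteriorates below 4000 K [6].

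The model neglects interactions between defects and elastic coupling between units. In three dimensions we have not proved that the closing temperature is unique or that Eq. (8) holds. Equation (9) also requires well-separated channels, in which case the slope of the Arrhenius plot overshoots before it settles. The activation parameters of Ref. [3] suggest that $\ln(\nu/r)$ is only about 6 at 3100 K, so Eq. (9) is not a quantitative fit to BKS silica. A direct test would be to average $e^{-\xi/2}$ over the switches available to a defect in simulations.

## IV. Methods

### A. Variational formula for the mobility

We set $\nu=1$ and write $\omega$ for the collection of bond energies. On the tree, $X(x)$ has one component per bond, equal to $\pm\frac12$ according to the side of that bond on which $x$ lies.

For a vector function $Y(x,\omega)$, let $\nabla_eY$ be its change when the defect crosses $e$. Let $\delta_eY$ be its change when $e$ is redrawn. Define

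$$\mathcal E(Y)=\sum_{e\ni x}\langle q_e|\nabla_eY|^2\rangle+r\sum_e\langle|\delta_eY|^2\rangle .$$

Then

$$v=\inf_f\mathcal E(X+f), \tag{11}$$

where $f$ has finite mean square and is covariant under the symmetries of the network.

This is the standard formula for reversible dynamics [14], and we recall its derivation. Detailed balance makes the generator $\mathcal L$ self-adjoint on such functions. With $h=\mathcal LX$, the displacement is the sum of $\int_0^th\,ds$ and a martingale of variance $t\mathcal E(X)$. The displacement is odd under time reversal and the integral is even, so they are orthogonal. The spectral theorem then gives $v=\mathcal E(X)-2\langle h\cdot(-\mathcal L)^{-1}h\rangle$. This is the infimum of

$$\mathcal E(X+f)=\mathcal E(X)-4\langle h\cdot f\rangle-2\langle f\cdot\mathcal Lf\rangle .$$

### B. General bounds

*Lower bound.* Let $Y=X+f$ and $\bar Y(x)=\langle Y(x,\cdot)\rangle$. The simple random walk with unit rates has mobility $b-1$ on the tree and 4 on the diamond network. Applying Eq. (11) to that walk gives $|\nabla_e\bar Y|^2\ge1/3$.

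Split $\nabla_e\bar Y$ into $\nabla_eY$ and the fluctuations of $Y$ before and after the hop. Detailed balance and $q_e\le1$ give

$$\bar q\,|\nabla_e\bar Y|^2\le3\langle q_e|\nabla_eY|^2\rangle+6\,\mathrm{Var}\,Y .$$

The Efron–Stein inequality states that $\mathrm{Var}\,Y\le\frac12\sum_e\langle|\delta_eY|^2\rangle$. For $0<r\le1$ the right side above is thus at most $3\mathcal E(Y)/r$, so

$$v\ge\bar q\,r/9. \tag{12}$$

*Upper bound.* An *anchor* is a site $a(x,\omega)$ selected by a covariant rule, with $\langle|X(a)-X(x)|^2\rangle<\infty$. We use $Y=X(a)$ in Eq. (11). Ties are broken by independent random labels on the sites, and averaging $Y$ over the labels only lowers $\mathcal E$.

A superscript $e$ denotes a quantity after $e$ is redrawn. A *witness* is a set of bonds $W(\omega)$ such that $a=a^e$ whenever $e\notin W\cup W^e$.

On the tree, let $|a|$ be the distance from the defect to $a$, and $|e|$ the distance to the far end of $e$. The environments $\omega$ and $\omega^e$ have the same law, and $|\delta_eY|^2\le|a|+|a^e|$. For any numbers $m_e\ge0$ it follows that

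$$\langle|\delta_eY|^2\rangle\le4m_e\Pr(e\in W)+4\langle|a|;\,|a|>m_e\rangle . \tag{13}$$

The semicolon restricts an average to the stated event.

## Supplementary Information

### S1. Counting paths on the tree

Let $V(y)$ be the sum of $\xi_e$ along the path from the defect to $y$. Hops leave differences of $V$ unchanged.

For $r=0$, the threshold $\lambda=1$ is an instance of the Lyons–Pemantle recurrence criterion [15]. Essential singularities like Eq. (8) are known in Anderson localization, killed branching walks, reinforced walks and planted matching [16]. The change of measure and sine test functions below are standard in that literature. We use them to bound the mobility uniformly in $r$.

Except in the proof of Theorem 1(b), the constants $c,C$ in Secs. S1–S3 are uniform on a fixed compact temperature interval. On that interval $|\xi|\le K$.

Let $\langle\cdot\rangle_*$ denote the law in which each increment is reweighted by $e^{-\xi/2}/B$. Under it, $\epsilon$ and $\epsilon'$ are independent and thermal at temperature $2T$. Thus $\xi$ is symmetric, with variance $\sigma^2=8C_c(2T)/k_B$. For a function $\Phi$ of the successive levels $V_0=0,\dots,V_n$ of a path,

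$$b^n\langle\Phi\rangle=\lambda^n\langle e^{V_n/2}\Phi\rangle_* . \tag{S1}$$

Set $\rho=\lambda\langle\cos(\pi\xi/w)\rangle_*$. By symmetry, any sinusoid $\psi$ of period $2w$ satisfies

$$\lambda\langle\psi(z+\xi)\rangle_*=\rho\,\psi(z). \tag{S2}$$

We have $\ln\rho=\ln\lambda-\pi^2\sigma^2/(2w^2)+O(w^{-4})$. Above $T^*$, Eq. (5) says that $\ln\lambda=\pi^2\sigma^2/(2L^2)$, and otherwise $\ln\lambda\le0$. For $w$ at least a large constant $w_0$, therefore,

$$\rho\le e^{-c/w^3}\ \text{ if } w\le L-1,\qquad \rho\ge e^{c/w^3}\ \text{ if } w\ge L+1. \tag{S3}$$

Put $\ell=w-2K-4$. A path has a *climb* if $V_j-V_i\ge\ell$ for some $i<j$. Let $\underline V_n=\min_{j\le n}V_j$. For any interval $I$ of length $\ell$,

$$\lambda^n{\Pr}_*(V_0,\dots,V_n\in I)\le w\rho^n,\qquad \lambda^n\langle e^{\underline V_n/2};\text{ no climb}\rangle_*\le w\rho^n. \tag{S4}$$

To see this, take $\psi(z)=\sin[\pi(z+K+2)/w]$. It is at least $1/w$ on $[0,\ell]$ and is nonnegative within distance $K$ of that interval. Iterating Eq. (S2) and discarding the paths that exit gives the first bound.

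For the second bound, follow $e^{\underline V_n/2}\psi(V_n-\underline V_n)$. When a step reaches a level $z\in[-K,0)$ relative to the old minimum, $\psi(z)$ is replaced by $e^{z/2}\psi(0)$. Convexity of the exponential and concavity of $\psi$ give

$$e^{z/2}\psi(0)\le\Big(1+\frac z{K+2}\Big)\psi(0)\le\psi(z),$$

so the same iteration applies.

### S2. Upper bounds on the tree

*Theorem 1(b).* For $\lambda<1$, the expected number of sites at distance $n$ with $V\le0$ is at most $2\lambda^n$. The tree therefore has a lowest site, which we take as the anchor, and $\Pr(|a|=n)\le2\lambda^n$. Hops do not change $a$, and the path from $x$ to $a$ is a witness.

Use Eq. (13) with $m_e=m|e|$. The first terms sum to at most $4m\langle|a|^2\rangle$. The second terms sum to at most $C\sum_nb^n\lambda^{mn/2}$, which converges for large $m$. Both bounds are uniform for $\lambda\le\lambda(T_1)$. Together with Eq. (12), this proves (b).

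*The anchor for Theorem 1(a).* Let $w_0\le w\le L-1$. We divide the tree into metabasins, in the spirit of Ref. [17].

- The *height* of a bond is the larger value of $V$ at its ends.
- An *arm* of a bond is a path that starts at one of its ends, avoids the bond, never exceeds its height, and stops on first falling at least $\ell$ below that height.
- A *pass* is a bond with an arm at each end. The *metabasins* are the components left when all passes are removed.
- A *descent* is a path from the defect that has no climb and ends at its lowest level.

An arm stays in an interval of length $\ell$ until its last step, and it ends at least $\ell-K$ below its start. By Eqs. (S1), (S3) and (S4), the expected number of arms at one end is at most $Cw^4e^{-\ell/2}$. Given $\xi_e$, the two sides of a bond adjacent to the defect are independent. For such a bond,

$$\Pr(e\text{ is a pass})\le Cw^8e^{-\ell}. \tag{S5}$$

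The same equations bound the expected number of descents of length $n$ by $2w\rho^n$. In particular, there are almost surely finitely many descents.

Suppose $y$ lies in the metabasin of the defect and is lowest on the path from $x$ to $y$. That path is a descent. Indeed, if a climb began at $y'$, the highest site between $y'$ and $y$ would lie at least $\ell$ above both. A bond of the path at that site would then be a pass.

It follows that the metabasin has a lowest site. We take it as the anchor, and

$$\Pr(|a|=n)\le2w\rho^n. \tag{S6}$$

*Hops.* The anchor changes only when the defect crosses a pass. By detailed balance, the hopping part of $\mathcal E$ is at most $(b+1)\langle1+2|a|;\ e\text{ is a pass}\rangle$. Splitting at $|a|=w^5$ and using Eqs. (S5) and (S6) bounds this by $Cw^{13}e^{-\ell}$.

*Redrawing.* Let $W$ contain the bonds of all descents. For every pass on a descent, add one arm at each end.

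This is a witness. Suppose $e\notin W\cup W^e$. The path to $a$ then has unchanged levels and remains a descent in $\omega^e$. If it contained a pass in $\omega^e$, that pass and its chosen arms would avoid $e$, so it would also be a pass in $\omega$. Thus $a$ remains in the metabasin of the defect, at the same level. Exchanging $\omega$ and $\omega^e$ gives $a=a^e$.

To bound the size of $W$, fix a path $\gamma$ of length $n$ from $x$. Let $N$ be the greatest length of a path that starts on $\gamma$, uses no bond of $\gamma$, and has levels spanning less than $\ell$. This variable is independent of the energies on $\gamma$.

Such a path has no climb and satisfies $V_j\le\underline V_j+\ell$. Equations (S1) and (S4) give

$$\Pr(N\ge j)\le2(n+1)w\,e^{\ell/2}\rho^j,\qquad\text{so}\qquad\langle N^2\rangle\le C(w^8+nw^6).$$

An arm of a bond of $\gamma$ follows $\gamma$ and then leaves it at most once. Hence, if $\gamma$ is a descent, it contributes at most $3n(n+N+1)$ bonds to $W$, each with $|e|\le n+N+1$. Therefore

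$$\Big\langle\sum_{e\in W}|e|\Big\rangle\le C\sum_nw\rho^n\,n\,(n^2+w^8+nw^6)\le Cw^{16}.$$

Take $m_e=w^4|e|$ in Eq. (13). By Eq. (S6), the tail terms are at most $Ce^{-cw|e|}$. Their sum over the tree is bounded when $w_0$ is large. We obtain

$$v\le C\,(w^{13}e^{-\ell}+w^{20}r).$$

Choosing $w=\Lambda-1$ proves the upper bound in Eq. (6). If $\Lambda=\infty$, let $w\to\infty$. If $\Lambda<w_0+1$, use $v\le\mathcal E(X)\le b+1$.

### S3. Lower bound on the tree

Fix a bond $e_0$ adjacent to the defect. Let $u(y)$ be the $e_0$ component of $X+f$ after the defect has moved to $y$. Let $\chi(y)=\pm\frac12$ be the same component of $X$.

There are $(b+1)b^n$ bonds at distance $n$ from a site, and $2b^n$ sites at distance $n$ from a bond. Covariance therefore converts a sum over components into a sum over defect positions. With detailed balance, this gives

$$\mathcal E(X+f)\ge(b+1)\Big\langle\sum_ee^{-V_e}(du_e)^2\Big\rangle,\qquad\Big\langle\sum_ye^{-V(y)}[u(y)-\chi(y)]^2\Big\rangle<\infty. \tag{S7}$$

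Here $V_e$ is the height of $e$, and $du_e$ is the difference of $u$ across it.

We now build a flow through $e_0$. Take $T>T^*$ and $w=\max(L+1,w_0)$. Let $\psi(z)=\sin(\pi z/w)$ on $(0,w)$, and zero elsewhere. Truncation removes only negative values within reach of one step, so $\lambda\langle\psi(z+\xi)\rangle_*\ge\rho\psi(z)$ on $(0,w)$.

Root each side of $e_0$ at its endpoint. For a site $y$ at depth $j$, reached through increments $\xi_1,\dots,\xi_j$, put $z_i=w-1+\xi_1+\dots+\xi_i$ and

$$M(y)=\prod_{i=1}^j\frac{e^{-\xi_i/2}\,\psi(z_i)}{\lambda\langle\psi(z_{i-1}+\xi)\rangle_*}.$$

Set $M=0$ once $z_i$ leaves $(0,w)$. Each factor has conditional mean $1/b$, so $\langle\sum_{\text{depth }j}M\rangle=1$. Telescoping gives $M(y)\le we^{w/2}\rho^{-j}$, and hence

$$\Big\langle\sum_{\text{depth }j}M^2\Big\rangle\le we^{w/2}\rho^{-j}. \tag{S8}$$

Let $J(y)$ be the sum of $M$ over the descendants of $y$ at depth $n$. Expand $\sum_yJ(y)^2$ and group the pairs by their last common ancestor $y'$. Each group has conditional mean at most $M(y')^2$. It is counted $j+1$ times if $y'$ has depth $j$. Thus

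$$\Sigma:=\Big\langle\sum_yJ(y)^2\Big\rangle\le we^{w/2}\sum_j(j+1)\rho^{-j}\le Cw^7e^{w/2}.$$

Let $J^\pm$ be the values at the two roots. They are independent and have mean one. Send a current $J^+J^-$ through $e_0$. On side $\pm$, send $J^\mp J(y)$ through the bond leading to $y$. Directed from $-$ to $+$, these currents $I_e$ are conserved except at depth $n$. They satisfy $\langle\sum_eI_e^2\rangle\le2\Sigma^2$ and use only bonds with $V_e\le K+1$.

Summation by parts gives $\langle\sum_eI_e\,du_e\rangle=1+o(1)$ as $n\to\infty$. The error comes from $u-\chi$ at depth $n$, and it vanishes by the Cauchy–Schwarz inequality with Eqs. (S7) and (S8). A second use of that inequality gives $1\le C\Sigma^2\mathcal E(X+f)$. Hence

$$v\ge cw^{-14}e^{-w}.$$

This is the lower bound in Eq. (6) when $\Lambda=L$. When $\Lambda=\ln(1/r)$, Eq. (12) supplies it. Theorem 1 follows.

### S4. The diamond network at low temperature

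We adapt the path counting used for error-correcting codes [18]. Call a finite bond set $\eta$ *admissible* if its sites of odd degree are $x$ and one other site $y$, or if it has none, in which case $y=x$. Its cost is $\sum_{e\in\eta}\xi_e$.

For a finite bond set $\Omega$, let $a_\Omega$ be the endpoint $y$ of the cheapest admissible subset of $\Omega$. That subset is almost surely unique. A hop across $e\in\Omega$ maps admissible sets bijectively by $\eta\mapsto\eta\triangle\{e\}$ and shifts every cost by $-\xi_e$. It therefore preserves $a_\Omega$.

The cheapest set splits into bond-disjoint pieces: a self-avoiding path from $x$ to $a_\Omega$, and simple rings. Each piece is *downhill*, meaning that its cost is nonpositive, since otherwise it could be removed. Consequently, uniformly in $\Omega$,

$$\Pr\big(|X(a_\Omega)-X(x)|\ge n\big)\le\sum_{m\ge n}2(3B)^m. \tag{S9}$$

*Part (a).* Restrict hops to the bonds $\Omega$ of a large cube, and start the defect at a uniformly chosen site. This process is stationary and conserves $a_\Omega$. For $3B<1$, Eq. (S9) bounds its mean squared displacement independently of $t$ and $\Omega$. At fixed $t$, the restricted and unrestricted processes agree with probability tending to one as the cube grows. Fatou's lemma gives (a).

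*Part (b).* Let $W$ be the smallest bond set that contains all downhill self-avoiding paths from $x$, and every downhill ring sharing a bond with it.

If $e\in W$, there is a chain consisting of a path $\gamma_0$ and rings $\gamma_1,\dots,\gamma_k$, all downhill, with $e\in\gamma_k$ and consecutive members sharing a bond. Choose $k$ minimal, so that nonconsecutive members are bond-disjoint. The even members are then independent, as are the odd ones. A given such chain is thus downhill with probability at most $\prod_iB^{|\gamma_i|/2}$.

At most $3^{m-1}$ rings of length $m$ contain a given bond, and $m\ge6$. A member of length $m$ offers $m$ bonds to the next member. For $B\le1/20$ we have $3\sqrt B<0.671$, while

$$\tfrac13\sum_{m\ge6}m\,(0.68)^m<0.84 .$$

Summing over chains of total length at least $n$ shows that $W$ reaches distance $n$ with probability at most $C(0.671/0.68)^n$. In particular, $W$ is finite.

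For $\Omega\supset W$, each piece of the cheapest set lies in $W$ or is a ring disjoint from $W$. The part inside $W$ must itself be cheapest, so $a_\Omega=a_W$. This common value defines an anchor $a$ that no hop changes.

If $e\notin W\cup W^e$, the chains that generate either set are unaffected by redrawing $e$. Then $W=W^e$ and $a=a^e$. The Cauchy–Schwarz inequality and Eq. (S9) now give

$$v\le Cr\sum_e\Pr(e\in W)^{1/2}\le C'r,$$

because the number of bonds grows only polynomially with distance. Equation (12) completes (b).

### S5. The diamond network at high temperature

We average over unpredictable paths, following Benjamini, Pemantle and Peres and the construction of Häggström and Mossel [19].

*The paths.* A path moving upward along [001] gains height $1/\sqrt3$ per step. Its steps alternate between a choice of sign along $[110]$ and a choice of sign along $[1\bar10]$. We generate these two sign sequences independently. In each sequence, the signs are conditionally independent with means

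$$\mu_i=\frac1{14}\sum_{j\ge0}2^{-j/4}\,U_{j,\lfloor i/2^j\rfloor}\in[-\tfrac12,\tfrac12],$$

where the $U$ are independent and uniform on $[-1,1]$.

Any $k$ consecutive indices contain a dyadic block of length $m\ge k/4$. Condition on the signs outside this block and on every $U$ except the one belonging to it. The mean of the block sum is then uniform on an interval of length $m^{3/4}/7$. It lies within $m^{0.6}$ of a prescribed value with probability at most $14m^{-0.15}$.

In that case the sum takes the prescribed value with probability at most $Cm^{-1/2}$, by the usual bound for independent signs with variances bounded below. Otherwise Hoeffding's inequality bounds the probability by $2e^{-m^{0.2}/2}$. The total is at most $Ck^{-0.65}$.

Given its past, the path therefore occupies a prescribed site $k$ steps later with probability at most $Ck^{-1.3}$. This is summable. After any meeting with a fixed upward path, the expected number of further meetings is at most a constant $C_0$. Iterating Markov's inequality, more than $i\lceil2C_0\rceil$ meetings occur with probability at most $2^{-i}$. The same argument applies backward.

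Now translate two independent paths so that their $j$th sites coincide. The number $N$ of bonds they share has an exponential tail, uniformly in $j$ and in their length.

*The bound.* Draw a path of $n$ steps. On its bonds, draw both energies from $g$. Elsewhere, use equilibrium. Moving the defect along the path leaves this law unchanged.

Let $\Phi_j$ be the density, relative to equilibrium, of the environment seen from the $j$th site, averaged over paths. Each bond of the path contributes a factor $Z(\beta)e^{\beta\epsilon_e}$. This factor has mean one and mean square $Z(\beta)Z(-\beta)$. Hence

$$\langle\Phi_j^2\rangle=\mathrm E\,[Z(\beta)Z(-\beta)]^N,$$

where $\mathrm E$ averages over the two paths. Since $Z(\beta)Z(-\beta)\to1$ as $T\to\infty$, this is at most a constant $C$ above some $T_h$.

Sum the increments of the vertical component of $X+f$ along the path, and apply the Cauchy–Schwarz inequality to each term. With $q_e\ge e^{-K}$, where $K$ bounds $|\xi|$ for $T\ge T_h$,

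$$\frac n{\sqrt3}\le2\sqrt{C\langle|f|^2\rangle}+n\sqrt{4Ce^K\,\mathcal E(X+f)}.$$

Letting $n\to\infty$ gives $v\ge e^{-K}/(12C)$. This proves Theorem 2(c).

### S6. Configurational entropy

Let $g$ give weight $p$ to energy 0 and weight $1-p$ to energy $\epsilon_0>0$. Put $x=\beta\epsilon_0$ and $u=e^{-x}(1-p)/p$. Then

$$B=\frac{\big(\sqrt p+\sqrt{(1-p)u}\big)^2}{1+u}.$$

As $p\to0$ this converges uniformly to $u/(1+u)$, so $u(T^*)\to1/(b-1)$.

The slope $dS_c/dT$ is proportional to $x^3u/(1+u)^2$. It is stationary where $(1-u)/(1+u)=3/x$. The left side increases with $x$ and the right side decreases, so there is one solution. It has $u<1$, which forces $x\to\infty$ and then $u(T_i)\to1$. Thus

$$x(T_i)=\ln(1/p)+o(1),\qquad x(T^*)=\ln[(b-1)/p]+o(1),$$

which gives Eq. (10).

For $g$ uniform on $[0,\epsilon_0]$, the heat capacity is $C_c/k_B=1-[(x/2)/\sinh(x/2)]^2$. It decreases with $T$, and so does $dS_c/dT=C_c/T$. There is no inflection, although Theorems 1 and 2 both apply.
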